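\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcL}{\mathcal{L}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\LT}{LT}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{On the rationality of Artin representations of regular local rings}
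\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a regular local ring of dimension $n$ and characteristic $p>0$, on which a finite group $G$ acts with an isolated fixed point.
The multiplicities of this fixed point define the Artin representation of $G$, whose character has integer values.
For $n=1$, Serre showed that it need not be rational over $\Q$, or even over $\R$.
We settle these two rationality problems in every dimension.
The Artin representation is always rational over $\R$ if and only if $n$ is even, and always rational over $\Q$ if and only if $n$ is even and $p\leq3$.
More precisely, for every $n$ and $p$ we find the least multiple of it which is always rational over $\Q$.
We also extend Serre's parity theorem for conductors of real representations to all odd dimensions, and show that it fails in all even dimensions.
\end{abstract}

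\maketitle

\tableofcontents

\section{Introduction}

Let $A$ be a regular local ring of dimension $n\geq1$ and residue characteristic $p>0$, and $G$ a finite group of automorphisms of $A$.
For $\sigma\in G$, let $I_{\sigma}$ be the ideal generated by the elements $\sigma(a)-a$ with $a\in A$.
We call $(A,G)$ a \textit{Serre pair} if $A^{G}$ is Noetherian with the same residue field as $A$, the ring $A$ is finite over $A^{G}$, and
\[
i(\sigma):=\length(A/I_{\sigma})
\]
is finite for every $\sigma\neq1$.
Following Serre \cite{Ser60}, we attach to such a pair the class function
\[
a_{G}(\sigma):=
\begin{cases}
-i(\sigma)&\text{if $\sigma\neq1$,}\\
\sum_{\tau\neq1}i(\tau)&\text{if $\sigma=1$,}
\end{cases}
\]
and we call $f(\chi):=\langle a_{G},\chi\rangle$ the \textit{conductor} of a virtual character $\chi$ of $G$.

For $n=1$, these are the character of the Artin representation and the Artin conductor of a totally ramified extension.
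The values of $a_{G}$ are integers, so one may hope that it is afforded by a representation over $\Q$.
Serre's answer, and his later theorem on real representations, are as follows.

\begin{thm}[{\cite{Ser60}, \cite{Ser71}}]\label{thm:Serre}
Suppose that $n=1$.
\begin{enumerate}
\item
The character $a_{G}$ is rational over $\Q_{\ell}$ for every prime $\ell\neq p$, but in general it is rational neither over $\Q$ nor over $\R$.
\item
If $\chi$ is the character of a real representation, then $f(\chi)\equiv f(\det\chi)\pmod 2$.
\end{enumerate}
\end{thm}

Rationality over $p$-adic fields was then studied by Fontaine \cite{Fon71}.
In higher dimension, Serre conjectured that $a_{G}$ is still a character, rational over $\Q_{\ell}$ for $\ell\neq p$.
This was proved for algebraic surfaces by Kato--Saito--Saito \cite{KSS88}, and afterwards in the following generality.

\begin{thm}[{\cite{KS13}, \cite{Abe24}}]\label{thm:existence}
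The function $a_{G}$ is a character if $n=2$, or if $A$ has characteristic $p$.
\end{thm}

As far as we know, rationality over $\R$ and over $\Q$ has not been decided in any dimension $n\geq2$, and neither has the analogue of Theorem \ref{thm:Serre} (2).
It turns out that both are governed by the parity of $n$.

\begin{thm}[Propositions \ref{prop:odd-p-even-n}, \ref{prop:odd-p-odd-n} and \ref{prop:two}]\label{thm:parity}
Let $(A,G)$ be a Serre pair of dimension $n$ and characteristic $p$.
\begin{enumerate}
\item
If $n$ is even, then $f(\chi)$ is even for every irreducible character $\chi$ whose Schur index over $\Q$ is even.
\item
If $n$ is odd, then $f(\chi)\equiv f(\det\chi)\pmod2$ for the character $\chi$ of every real representation.
\end{enumerate}
\end{thm}

For every $p$, assertion (1) fails in all odd dimensions and assertion (2) fails in all even dimensions (Propositions \ref{prop:ex-odd} and \ref{prop:ex-two}).

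Let $w_{p}$ be the number of roots of unity in $\Q_{p}$, so that $w_{2}=2$ and $w_{p}=p-1$ for odd $p$.
From Theorem \ref{thm:parity} (1) and the examples just mentioned, we obtain the exact measure of the failure of rationality.

\begin{thm}[Theorem \ref{thm:rational}]
Let $N(n,p)$ be the least positive integer $N$ such that $Na_{G}$ is rational over $\Q$ for all Serre pairs of dimension $n$ and characteristic $p$.
Then
\[
N(n,p)=
\begin{cases}
w_{p}&\text{if $n$ is odd,}\\
w_{p}/2&\text{if $n$ is even.}
\end{cases}
\]
\end{thm}

\begin{cor}[Corollary \ref{cor:rational}]
The Artin representations of dimension $n$ Serre pairs in characteristic $p$ are all rational over $\R$ if and only if $n$ is even.
They are all rational over $\Q$ if and only if $n$ is even and $p\leq3$.
\end{cor}

The proof of Theorem \ref{thm:parity} divides into two cases.
\begin{enumerate}
\item
For odd $p$ (Section \ref{subsec:odd}), induction theorems reduce it to a congruence for $i(\sigma)$.
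This is an algebraic form of the classical congruence for degrees of equivariant maps between spheres, as in \cite{AT69}.
\item
For $p=2$ (Section \ref{subsec:two}), we realize $(-1)^{n}i(\sigma)$ as the trace of $\sigma$ on a space with an invariant $(-1)^{n}$-symmetric form.
The space is built from nearby cycles of Artin--Schreier sheaves, like Laumon's local Fourier transform \cite{Lau87}.
The form exists because these sheaves are self-dual when $p=2$, a feature familiar from Kloosterman sheaves \cite{Kat88}.
\end{enumerate}

Our results in mixed characteristic are only partial.
For odd $p$, Theorem \ref{thm:parity} holds for every Serre pair such that $a_{G}$ is a character, hence unconditionally for $n\leq2$.
We prove nothing in mixed characteristic $(0,2)$; see Remark \ref{rem:mixed}.

\medbreak
\noindent{\bfseries Notation.}\quad
The maximal ideal and the residue field of $A$ are $\mfm$ and $k$, and $V:=\mfm/\mfm^{2}$.
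The dimension and the characteristic of a Serre pair are those of $A$.
The regular character of $G$ is $r_{G}$.
For a field $F$ of characteristic zero, $R_{F}(G)$ is the group generated by the characters of representations over $F$, and $m_{F}(\chi)$ is the Schur index of an irreducible character $\chi$ over $F$.
We let $\overline{R}(G)$ be the group of virtual characters with values in $\Q$, and put
\[
\mcE(G):=R_{\Q}(G)+2\overline{R}(G).
\]
The facts (R1)--(R6) about these groups are stated in the appendix.
Quaternion groups include the generalized ones.

\section{Main Results}

\subsection{Artin characters of regular local rings}\label{subsec:basic}

Let $(A,G)$ be a Serre pair, for the moment of any characteristic.
Since $i(\sigma)=i(\sigma^{-1})$, the conductor of a virtual character $\chi$ is
\begin{equation}\label{eq:f}
f(\chi)=\frac{1}{|G|}\sum_{\sigma\neq1}i(\sigma)\bigl(\chi(1)-\chi(\sigma)\bigr).
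\end{equation}
This is a non-negative real number if $\chi$ is a character.
Hence $a_{G}$ is a character as soon as it is a virtual character.

\subsubsection{Enlarging the residue field}\label{sssec:complete}

Let $C$ be a Cohen ring of $k$.
Choose a local homomorphism from $C$ to the completion of $A^{G}$ inducing the identity of $k$, and a local homomorphism $C\to W(\overline{k})$ lifting $k\subset\overline{k}$.
The latter is flat.
Thus $G$ acts on
\[
A':=\varprojlim_{r}\,(A/\mfm^{r})\otimes_{C}W(\overline{k}),
\]
which is a complete regular local ring of dimension $n$, and the numbers $i(\sigma)$ are the same for $A'$ as for $A$.
If $A$ has characteristic $p$, so does $A'$.

We therefore assume throughout this section that $A$ is complete, that $k$ is algebraically closed, and that $A$ is an algebra over $W:=W(k)$ on which $G$ acts $W$-linearly.
If $x_{1},\ldots,x_{n}$ generate $\mfm$, they generate a dense $W$-subalgebra of $A$, and so
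\begin{equation}\label{eq:I}
I_{\sigma}=(\sigma x_{1}-x_{1},\ldots,\sigma x_{n}-x_{n}).
\end{equation}

\subsubsection{Elements of order prime to $p$}

\begin{lem}\label{lem:tame}
An element $\tau\neq1$ of order prime to $p$ has no eigenvalue $1$ on $V$.
If the order of $\sigma$ is not a power of $p$, then $i(\sigma)=1$.
\end{lem}

\begin{proof}
We can choose the $x_{j}$ so that $\tau x_{j}=\zeta_{j}x_{j}$, with roots of unity $\zeta_{j}\in W$ of order prime to $p$.
By \eqref{eq:I}, $I_{\tau}$ is generated by those $x_{j}$ for which $\zeta_{j}\neq1$.
It has finite colength, so no $\zeta_{j}$ is $1$ and $I_{\tau}=\mfm$.
For the second assertion, take for $\tau$ a power of $\sigma$, and note that $I_{\tau}\subset I_{\sigma}\subset\mfm$.
\end{proof}

\subsubsection{The Swan character}\label{sssec:Swan}

Assume that $a_{G}$ is a character, and put
\[
s_{G}:=a_{G}-r_{G}+1\in\overline{R}(G).
\]
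Then $s_{G}(\sigma)=1-i(\sigma)$ for $\sigma\neq1$, and $\langle s_{G},1\rangle=0$.
By Lemma \ref{lem:tame}, $s_{G}$ is supported on elements of $p$-power order.
As in dimension one, (R4) now gives
\begin{equation}\label{eq:ell}
a_{G}\in R_{\Q_{\ell}}(G)\qquad\text{for all primes $\ell\neq p$.}
\end{equation}
By Lemma \ref{lem:E} (1), the conclusion of Theorem \ref{thm:parity} (1) says that $a_{G}\in\mcE(G)$, or equivalently that $s_{G}\in\mcE(G)$.

Let $H$ be a subgroup of $G$.
The functions $s_{G}|_{H}$ and $s_{H}$ agree away from $1$, whence
\begin{equation}\label{eq:res}
s_{G}|_{H}=s_{H}+c\,r_{H},\qquad c=\langle s_{G}|_{H},1\rangle\in\Z.
\end{equation}
It follows that $a_{H}$ is again a character, and that $s_{G}|_{H}\in\mcE(H)$ if and only if $s_{H}\in\mcE(H)$.
Similarly, a virtual character $\varphi$ of $H$ of degree $0$ has the same conductor as $\Ind_{H}^{G}\varphi$.

\subsection{Parity of conductors: odd residue characteristic}\label{subsec:odd}

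In this subsection $p$ is odd, $A$ may have mixed characteristic, and we assume that $a_{G}$ is a character.

By Lemma \ref{lem:tame}, a $2$-subgroup $Q$ of $G$ acts freely on $V\smallsetminus\{0\}$.
Thus every irreducible constituent of $V|_{Q}$ is faithful, and $Q$ has at most one involution, so it is cyclic or quaternion.
In the second case $n$ is even.

We begin with the groups
\begin{equation}\label{eq:PQ}
G=P\rtimes Q,\qquad\text{$P$ a non-trivial cyclic $p$-group, $Q$ a $2$-group.}
\end{equation}
Here $g\sigma g^{-1}=\sigma^{\omega(g)}$ for $g\in Q$ and $\sigma\in P$, with a character $\omega\colon Q\to\mu_{p-1}\subset\Z_{p}^{\times}$.
Let $Q_{0}$ be the kernel of $\omega$, and put
\[
b(\sigma):=\frac{i(\sigma)-1}{|Q_{0}|}\qquad(\sigma\in P,\ \sigma\neq1).
\]

\begin{lem}\label{lem:degree}
The numbers $b(\sigma)$ are integers.
If $Q_{0}\neq Q$, they have the following parity.
\begin{enumerate}
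\item
If $Q_{0}=1$, then $b(\sigma)$ is odd.
\item
If $Q_{0}$ is cyclic and non-trivial, then $b(\sigma)\equiv n\pmod2$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider
\[
D:=\frac{1}{|Q|}\sum_{g\in Q}\omega(g)^{-1}\bigl(\sigma^{\omega(g)}-1\bigr)\in\Z_{p}[P].
\]
It satisfies $gDg^{-1}=\omega(g)D$ for $g\in Q$.
Moreover $D=(\sigma-1)u$, where the augmentation of $u$ is congruent to $1$ modulo $p$.
As $\Z_{p}[P]$ is local, $u$ is a unit.

Since $|Q|$ is invertible in $W$, we can lift $V$ to a $W[Q]$-lattice $\widetilde{V}$ together with an equivariant map $\widetilde{V}\to\mfm$ inducing the identity of $V$.
Let $x_{1},\ldots,x_{n}$ be the image of a basis.
The elements $ux_{j}$ also generate $\mfm$, so $I_{\sigma}=(Dx_{1},\ldots,Dx_{n})$ by \eqref{eq:I}.
These $n$ elements form a regular sequence, and they define an equivariant map $\widetilde{V}\otimes\omega\to A$.
The Koszul resolutions give
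\[
\Tor_{j}^{A}(k,k)=\wedge^{j}V,\qquad
\Tor_{j}^{A}(A/I_{\sigma},k)=\wedge^{j}(V\otimes\omega)
\]
as representations of $Q$.

Let $\varphi$ be the Brauer character of $Q$ on the graded module of $A/I_{\sigma}$ for the $\mfm$-adic filtration, so that $\varphi(1)=i(\sigma)$.
The Euler characteristic of $\Tor^{A}(-,k)$ is additive along this filtration.
Hence
\begin{equation}\label{eq:phi}
\varphi(g)=\frac{\det(1-\omega(g)g\mid\widetilde{V})}{\det(1-g\mid\widetilde{V})}\qquad(g\in Q,\ g\neq1).
\end{equation}
Two characters of a finite group which agree away from $1$ differ by an integer multiple of the regular character.
On $Q_{0}\smallsetminus\{1\}$ we have $\varphi=1$, and so $b(\sigma)$ is an integer.

Now let $Q_{0}\neq Q$, and suppose first that $Q$ is cyclic.
Then $\widetilde{V}$ is a sum of faithful linear characters $\xi_{1},\ldots,\xi_{n}$, and $\omega=\xi_{j}^{c_{j}|Q_{0}|}$ with odd $c_{j}>0$.
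By \eqref{eq:phi}, $\varphi$ agrees away from $1$ with $\prod_{j}(1+\xi_{j}+\cdots+\xi_{j}^{c_{j}|Q_{0}|})$.
Since $2|Q_{0}|$ divides $|Q|$, we get
\[
i(\sigma)\equiv(1+|Q_{0}|)^{n}\pmod{2|Q_{0}|}.
\]
This gives (1), where $Q$ is necessarily cyclic, and it gives (2) for cyclic $Q$.

Suppose finally that $Q$ is quaternion and $Q_{0}$ is cyclic.
The cyclic quotient $Q/Q_{0}$ has order $2$, and each faithful irreducible representation of $Q$ is induced from $Q_{0}$.
Thus $\widetilde{V}\otimes\omega\cong\widetilde{V}$, and \eqref{eq:phi} shows that $i(\sigma)\equiv1\pmod{|Q|}$.
So $b(\sigma)$ is even, as is $n$.
\end{proof}

We keep the assumption \eqref{eq:PQ} and compute the multiplicities in $s_{G}$.
Since $s_{G}$ is supported on $P$, we have
\[
\langle s_{G},\chi\rangle=\frac{1}{|G|}\sum_{\sigma\in P\smallsetminus\{1\}}(i(\sigma)-1)\bigl(\chi(1)-\chi(\sigma)\bigr).
\]
This vanishes if $\chi$ factors through $Q$.
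The other irreducible characters are
\[
\chi_{\lambda,\theta}:=\Ind_{P\times Q_{0}}^{G}(\lambda\boxtimes\theta),
\]
where $\lambda\neq1$ is a linear character of $P$ and $\theta$ is an irreducible character of $Q_{0}$.
For these we find
\begin{equation}\label{eq:mult}
\langle s_{G},\chi_{\lambda,\theta}\rangle=\theta(1)\,b_{\lambda},
\qquad
b_{\lambda}:=\frac{1}{|P|}\sum_{\sigma\in P\smallsetminus\{1\}}b(\sigma)\bigl(1-\lambda(\sigma)\bigr).
\end{equation}
The case $\theta=1$ shows that $b_{\lambda}$ is an integer.
If all the $b(\sigma)$ are congruent to $e$ modulo $2$, then
\[
|P|(b_{\lambda}-e)=\sum_{\sigma\in P\smallsetminus\{1\}}(b(\sigma)-e)(1-\lambda(\sigma))
\]
is twice an algebraic integer.
Therefore assertions (1) and (2) of Lemma \ref{lem:degree} hold for $b_{\lambda}$ as well.

\begin{prop}\label{prop:odd-p-even-n}
Let $(A,G)$ be any Serre pair such that $p$ is odd, $n$ is even and $a_{G}$ is a character.
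Then $a_{G}\in\mcE(G)$.
\end{prop}

\begin{proof}
We show that $s_{G}\in\mcE(G)$.
By Lemma \ref{lem:E} (2) and \eqref{eq:res}, we may assume that $G=C\rtimes Q$, with $C$ cyclic of odd order and $Q$ a $2$-group.
Then $s_{G}$ is supported on the Sylow $p$-subgroup $P$ of $C$, where $\Ind_{PQ}^{G}1$ takes the odd value $[C:P]$.
By Lemma \ref{lem:E} (3), we may assume that $C=P$.
If $P=1$, then $s_{G}=0$, so we are left with \eqref{eq:PQ}.

By \eqref{eq:mult}, it is enough to show, for linear $\theta$, that $b_{\lambda}$ is even or that $\chi:=\chi_{\lambda,\theta}$ has Schur index $1$.
There are four cases.
\begin{enumerate}
\item
If $Q_{0}=Q$, then $\chi$ is linear, so $m_{\Q}(\chi)=1$.
\item
If $Q_{0}\neq Q$ and $Q_{0}=1$, then $\chi|_{Q}=r_{Q}$.
Hence $\chi$ occurs exactly once in the permutation character $\Ind_{Q}^{G}1$, and $m_{\Q}(\chi)=1$ by (R1).
\item
If $Q_{0}\neq Q$ and $Q_{0}$ is cyclic and non-trivial, then $b_{\lambda}$ is even by Lemma \ref{lem:degree} (2).
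\item
If $Q_{0}\neq Q$ and $Q_{0}$ is quaternion, then $Q$ is quaternion and $[Q:Q_{0}]=2$.
As $Q$ is generated by elements of order $4$, one such element $g$ lies outside $Q_{0}$.
The involution $g^{2}$ belongs to the derived group of $Q_{0}$, so $\theta(g^{2})=1$ and $\chi|_{\langle g\rangle}=\Ind_{\langle g^{2}\rangle}^{\langle g\rangle}1$.
Hence $\chi$ occurs exactly once in $\Ind_{\langle g\rangle}^{G}1$, and again $m_{\Q}(\chi)=1$.\qedhere
\end{enumerate}
\end{proof}

\begin{prop}\label{prop:odd-p-odd-n}
Let $(A,G)$ be any Serre pair such that $p$ and $n$ are odd and $a_{G}$ is a character.
Then $f(\chi)\equiv f(\det\chi)\pmod2$ for all $\chi\in R_{\R}(G)$.
\end{prop}

\begin{proof}
The elements of degree $0$ and trivial determinant form an ideal $J(G)$ of $R_{\R}(G)$.
It contains $\chi-\det\chi-(\chi(1)-1)$, and $f(1)=0$.
So the assertion is equivalent to the evenness of $f$ on $J(G)$.
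By (R5) for $F=\R$, any $\chi\in J(G)$ has an odd multiple of the form $\sum_{H}\Ind_{H}^{G}(\theta_{H}\cdot\chi|_{H})$, and here $\theta_{H}\cdot\chi|_{H}\in J(H)$.
Induction preserves conductors in degree $0$.
We may thus assume that $G=C\rtimes Q$, where $C$ is cyclic of odd order and each element of the $2$-group $Q$ acts on $C$ trivially or by inversion.

Since $n$ is odd, $Q$ is cyclic.
Hence $G$ has at most one linear character of order $2$, and its conductor is $1$, as it is trivial on the support of $s_{G}$.
Consequently $f(\det\chi)\bmod2$ is additive in $\chi$, and we may assume that $\chi$ is afforded by an irreducible real representation.
If it is not absolutely irreducible, then $\chi=\varphi+\overline{\varphi}$ for some character $\varphi$, so $f(\chi)=2f(\varphi)$ and $\det\chi=1$.
If $\chi$ is linear, there is nothing to prove.

In the remaining case $G$ is non-abelian, so some element of $Q$ inverts $C$.
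Suppose that $C$ contains an element $\tau\neq1$ of order prime to $p$.
Its eigenvalues on $V$ differ from $\pm1$ and are stable under inversion, with multiplicities.
This is impossible for odd $n$.
Thus $G$ is as in \eqref{eq:PQ}, and $\chi=\chi_{\lambda,\theta}$ has degree $2$.
Its determinant is non-trivial because $\mathrm{SO}_{2}(\R)$ is abelian, so $f(\det\chi)=1$.
On the other hand, $f(\chi)=2+b_{\lambda}$ is odd by Lemma \ref{lem:degree}.
\end{proof}

\subsection{Parity of conductors: characteristic $2$}\label{subsec:two}

Fix a prime $\ell\neq p$ and an isomorphism $\Qlb\cong\C$.
Our aim is the following statement.

\begin{prop}\label{prop:H}
Suppose that $A$ has characteristic $p$.
\begin{enumerate}
\item
There is a finite-dimensional representation $M$ of $G$ over $\Qlb$ such that $\Tr(\sigma\mid M)=(-1)^{n}i(\sigma)$ for all $\sigma\neq1$.
\item
If $p=2$, we can choose $M$ with a non-degenerate $G$-invariant bilinear form, which is symmetric for even $n$ and alternating for odd $n$.
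\end{enumerate}
\end{prop}

Assertion (1) is equivalent to Abe's theorem \cite{Abe24} that $a_{G}$ is a character, and we claim no novelty for it or for the use of nearby cycles in this problem.
We prove it for all $p$ because the construction is needed for (2).
The first step is to make the action algebraic.

\begin{lem}\label{lem:alg}
There exist a smooth affine $k$-scheme $X$ of pure dimension $n$ with an action of $G$, a point $x\in X(k)$, and a quasi-finite $G$-invariant morphism $(t_{1},\ldots,t_{n})\colon X\to\A^{n}_{k}$, such that for each $\sigma\neq1$ the fixed scheme $X^{\sigma}$ is supported at $x$ and has length $i(\sigma)$.
\end{lem}

\begin{proof}
Take a system of parameters $t_{1},\ldots,t_{n}$ of $A$ lying in $A^{G}$.
Then $A$ is finite and free over $k[[t_{1},\ldots,t_{n}]]$.
In a basis, the unit, the multiplication table and the matrices of the elements of $G$ solve the finite system of polynomial equations which defines commutative algebras with $G$-action.
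Let $N>i(\sigma)$ for all $\sigma\neq1$, with $N\geq2$.
By Artin's approximation theorem \cite[Theorem 1.10]{Art69}, this solution is congruent modulo $(t_{1},\ldots,t_{n})^{N}$ to a solution in the henselization $R$ of $k[t_{1},\ldots,t_{n}]$ at the origin.

We obtain a finite free $R$-algebra $A_{1}$ with $G$-action.
It is local of dimension $n$, and $A_{1}/\mfm_{1}^{N}\cong A/\mfm^{N}$ equivariantly, where $\mfm_{1}$ is its maximal ideal.
In particular it is regular.
Since $\mfm^{N-1}\subset I_{\sigma}$, Nakayama's lemma shows that the corresponding ideal of $A_{1}$ contains $\mfm_{1}^{N-1}$, so its colength is $i(\sigma)$.
Now descend $A_{1}$ to a finite flat scheme $X$ over an affine \'etale neighborhood of the origin.
After shrinking this neighborhood, $X$ has the required properties.
\end{proof}

We work with bounded constructible complexes of $\Qlb$-sheaves.
We omit Tate twists and write $K_{X}$ for the dualizing complex.
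Let $S$ be the henselization of the affine line with coordinate $s$ at $s=0$, and let $\overline{\eta}$ be a geometric generic point of $S$.
Let
\[
R\Psi\colon D^{b}_{c}(X_{\overline{\eta}})\longrightarrow D^{b}_{c}(X)
\]
be the nearby cycle functor of $X\times_{k}S\to S$.
We apply it only to complexes defined over the generic point of $S$, and we ignore the Galois action.

Let $\sigma$ be an automorphism, with finitely many fixed points, of a separated scheme of finite type over an algebraically closed field.
A morphism $u\colon\sigma^{*}\mcF\to\mcF$ has a Lefschetz--Verdier local term $\LT_{y}(u)\in\Qlb$ at each fixed point $y$.
It is linear in $u$, additive in direct sums, and has the following properties.
\begin{itemize}
\item[(L1)]
For an equivariant proper morphism $\pi$, the local term of $\pi_{*}u$ at a fixed point is the sum of the local terms of $u$ at the fixed points above it.
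On a point, the local term is the trace (\cite[Expos\'e III, \S4]{SGA5}).
\item[(L2)]
For the constant sheaf on a smooth scheme, the local term is the intersection multiplicity of the graph of $\sigma$ with the diagonal, that is, the length of the fixed scheme at $y$ (\textit{loc.\ cit.}).
\item[(L3)]
Local terms commute with nearby cycles (\cite[Proposition 1.7.1]{Fuj97}, \cite[\S3]{LZ22}).
In our situation, this says that $\LT_{x}(R\Psi u)=\LT_{x}(u)$ for $\sigma\in G\smallsetminus\{1\}$ and $u\colon\sigma^{*}\mcF\to\mcF$ on $X_{\overline{\eta}}$.
\end{itemize}

By a \textit{$G$-complex} we mean a complex $\mcF$ with isomorphisms $u_{\sigma}\colon\sigma^{*}\mcF\to\mcF$ satisfying the cocycle condition in the derived category.
We put $\LT(\sigma,\mcF):=\LT_{x}(u_{\sigma})$ for $\sigma\neq1$.
By a \textit{symmetric duality} on a $G$-complex $\mcF$ on $X$ we mean an equivariant perfect pairing
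\[
\mcF\otimes\mcF\longrightarrow K_{X}[-2n]
\]
which is unchanged by the commutativity isomorphism of $\mcF\otimes\mcF$.

Fix a non-trivial character $\psi$ of $\F_{p}$, with Artin--Schreier sheaf $\mcL_{\psi}$.
For a $G$-invariant function $t$ on $X$ and a $G$-complex $\mcF$, define
\[
T_{t}(\mcF):=R\Psi\bigl(\mcF_{\overline{\eta}}\otimes\mcL_{\psi}(t/s)\bigr).
\]
This is again a $G$-complex on $X$, since $t/s$ is invariant.

\begin{lem}\label{lem:T}
\begin{enumerate}
\item
If $\mcF[n]$ is perverse, so is $T_{t}(\mcF)[n]$.
\item
There is a finite set $\Sigma\subset\A^{1}(k)$ with $\Supp T_{t}(\mcF)\subset\Supp\mcF\cap t^{-1}(\Sigma)$.
\item
We have $\LT(\sigma,T_{t}(\mcF))=\LT(\sigma,\mcF)$ for all $\sigma\neq1$.
\item
If $p=2$, a symmetric duality on $\mcF$ induces one on $T_{t}(\mcF)$.
\end{enumerate}
\end{lem}

\begin{proof}
Tensoring with a local system preserves perversity, and so does $R\Psi$ (\cite[\S4]{Ill94}).
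This gives (1).

For (2), the inclusion in $\Supp\mcF$ is clear.
By generic local acyclicity \cite[Th.\ finitude, 2.13]{SGA4h}, there is a finite $\Sigma$ such that $t$ is universally locally acyclic for $\mcF$ over $U:=\A^{1}\smallsetminus\Sigma$.
Let $\overline{\mcL}$ be the extension by zero of $\mcL_{\psi}(t/s)$ to $U\times S$, where $t$ also denotes the coordinate of $U$.
The projection $U\times S\to S$ is universally strongly locally acyclic for $\overline{\mcL}$ by \cite[Th\'eor\`eme 1.3.1.2]{Lau87}.
By transitivity of local acyclicity \cite[Th.\ finitude, Appendice, 2.7]{SGA4h}, the composite
\[
t^{-1}(U)\times S\longrightarrow U\times S\longrightarrow S
\]
is locally acyclic for the tensor product of the inverse images of $\mcF$ and $\overline{\mcL}$.
This tensor product vanishes on the closed fiber.
Hence so do its nearby cycles, which are $T_{t}(\mcF)|_{t^{-1}(U)}$.

For (3), let $\pi\colon Y\to X_{\overline{\eta}}$ be the covering $y^{p}-y=t/s$.
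We have
\[
\pi_{*}\pi^{*}\mcF_{\overline{\eta}}=\bigoplus_{\psi'}\mcF_{\overline{\eta}}\otimes\mcL_{\psi'}(t/s),
\]
where $\psi'$ runs over all characters of $\F_{p}$.
For $a\in\F_{p}^{\times}$, the lift of $\sigma$ to $Y$ which sends $y$ to $y+a$ has no fixed point.
Applying (L1) to these lifts, we obtain
\[
\sum_{\psi'}\psi'(a)\,\LT\bigl(\sigma,\mcF_{\overline{\eta}}\otimes\mcL_{\psi'}(t/s)\bigr)=0\qquad\text{for all $a\in\F_{p}^{\times}$.}
\]
By Fourier inversion on $\F_{p}$, the local terms in this sum are all equal.
We compare $\psi'=\psi$ with $\psi'=1$ and apply (L3).
Since $R\Psi(\mcF_{\overline{\eta}})=\mcF$ by \cite[Th.\ finitude, 2.16]{SGA4h}, we get (3).

Finally, let $p=2$.
Then $\psi^{2}=1$, so there is an isomorphism $\mcL_{\psi}\otimes\mcL_{\psi}\cong\Qlb$ on the affine line.
It is symmetric, as $\mcL_{\psi}$ has rank one and sits in degree $0$.
Its inverse image by $t/s$ is $G$-invariant.
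Hence $\mcF':=\mcF_{\overline{\eta}}\otimes\mcL_{\psi}(t/s)$ has a symmetric duality on $X_{\overline{\eta}}$.
Consider
\[
R\Psi\mcF'\otimes R\Psi\mcF'\longrightarrow R\Psi(\mcF'\otimes\mcF')\longrightarrow R\Psi K_{X_{\overline{\eta}}}[-2n]\longrightarrow K_{X}[-2n].
\]
The first arrow is the cup product, which respects the commutativity isomorphisms, so the composite is symmetric.
It is equivariant by naturality.
It is perfect by Gabber's theorem that nearby cycles commute with duality \cite[Th\'eor\`eme 4.2]{Ill94}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:H}]
Put
\[
\mcF:=T_{t_{n}}\circ\cdots\circ T_{t_{1}}(\Qlb).
\]
Since $(t_{1},\ldots,t_{n})$ is quasi-finite, Lemma \ref{lem:T} (1) and (2) show that $\mcF[n]$ is a perverse sheaf with finite support.
Thus $\mcF_{x}=M[-n]$ for a representation $M$ of $G$.
For $\sigma\neq1$, we deduce from (L1), Lemma \ref{lem:T} (3) and (L2) that
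\[
(-1)^{n}\Tr(\sigma\mid M)=\LT(\sigma,\mcF)=\LT(\sigma,\Qlb)=i(\sigma).
\]

Let $p=2$.
As $X$ is smooth, $K_{X}[-2n]=\Qlb$, and multiplication is a symmetric duality on $\Qlb$.
By Lemma \ref{lem:T} (4), $\mcF$ has a symmetric duality.
The summands of $\mcF$ supported at distinct points are orthogonal.
Writing $\iota$ for the inclusion of $x$, we obtain a perfect symmetric pairing
\[
M[-n]\otimes M[-n]\longrightarrow\iota^{!}K_{X}[-2n]=\Qlb[-2n].
\]
It is $G$-invariant, because $\iota^{!}K_{X}$ is the dualizing complex of the point $x$, on which $G$ acts trivially.
By the Koszul sign rule, the resulting form on $M$ is $(-1)^{n}$-symmetric.
\end{proof}

\begin{prop}\label{prop:two}
Suppose that $A$ has characteristic $2$.
\begin{enumerate}
\item
If $n$ is even, then $a_{G}\in\mcE(G)$.
\item
If $n$ is odd, then $f(\chi)$ is even for every $\chi\in R_{\R}(G)$.
In particular, $f(\chi)\equiv f(\det\chi)\pmod2$.
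\end{enumerate}
\end{prop}

\begin{proof}
Let $M$ be as in Proposition \ref{prop:H} (2), with character $\mu$.
Then
\begin{equation}\label{eq:aM}
a_{G}=(-1)^{n+1}\bigl(\mu-\dim(M^{G})\,r_{G}\bigr),
\end{equation}
since the two sides agree away from $1$ and are orthogonal to the trivial character.

Let $n$ be even.
Then $M$ is orthogonal, so $a_{G}$ and $s_{G}$ lie in $R_{\R}(G)$.
Let $P$ be a Sylow $2$-subgroup of $G$.
By (R1) and (R6), we have $s_{G}|_{P}\in R_{\Q}(P)$.
The character $\Ind_{P}^{G}1$ takes odd values on elements of $2$-power order, hence on the support of $s_{G}$.
So $s_{G}\in\mcE(G)$ by Lemma \ref{lem:E} (3).

Let $n$ be odd, and let $U$ be an orthogonal representation of $G$.
Then $(M\otimes U)^{G}$ and $M^{G}$ carry non-degenerate alternating forms, so they have even dimension.
Assertion (2) follows from \eqref{eq:aM}.
\end{proof}

Formula \eqref{eq:aM} is valid for every $p$, and shows that $a_{G}$ is a character whenever $A$ has characteristic $p$.
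So the results of Section \ref{subsec:odd} apply, and Theorem \ref{thm:parity} is proved.

\section{Two families of examples}

Let $k$ be algebraically closed of characteristic $p$.
Suppose that $G$ acts faithfully and $k$-linearly on each of the rings $k[[x_{1}]],\ldots,k[[x_{n}]]$, with multiplicities $i_{1},\ldots,i_{n}$.
The diagonal action on $k[[x_{1},\ldots,x_{n}]]$ gives a Serre pair, and \eqref{eq:I} shows that
\begin{equation}\label{eq:prod}
i(\sigma)=i_{1}(\sigma)\cdots i_{n}(\sigma).
\end{equation}
All our examples are of this form.

\subsection{Metacyclic groups in odd characteristic}

\begin{prop}\label{prop:ex-odd}
Let $p$ be odd and $n\geq1$.
Put $e=1$ if $n$ is odd and $e=2$ if $n$ is even.
There is a Serre pair of dimension $n$ and characteristic $p$ with irreducible characters $\chi_{1},\chi_{2},\chi_{3}$, all of conductor congruent to $e$ modulo $p-1$, such that
\begin{enumerate}
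\item
$m_{\Q}(\chi_{1})=p-1$,
\item
$m_{\R}(\chi_{2})=2$,
\item
$\chi_{3}\in R_{\Q}(G)$ and $f(\det\chi_{3})=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $m:=p-1$ and $G:=\F_{p}\rtimes\mu_{m^{2}}(k)$, where $\zeta$ acts on $\F_{p}$ as multiplication by $\zeta^{m}$.
For $c\in\{1,p-2\}$, choose $c'$ with $cc'\equiv1\pmod{m^{2}}$.
Then $G$ acts faithfully on the curve $y^{p}-y=v^{cm}$ by
\[
(a,\zeta)\cdot(v,y)=(\zeta^{c'}v,\ \zeta^{m}y+a).
\]
The smooth completion has one point at infinity.
There the Artin--Schreier covering has ramification break $cm$, so each $a\neq0$ has multiplicity $1+cm$.

Choose $c_{1},\ldots,c_{n}\in\{1,p-2\}$ with $\sum_{j}c_{j}\equiv e\pmod{m}$, and take the product of the corresponding local actions.
By \eqref{eq:prod}, all non-zero $a\in\F_{p}$ have multiplicity $i_{0}:=\prod_{j}(1+c_{j}m)$.
Fix a character $\lambda\neq1$ of $\F_{p}$.
For a character $\theta$ of $\mu_{m}$, the character
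\[
\chi_{\theta}:=\Ind_{\F_{p}\times\mu_{m}}^{G}(\lambda\boxtimes\theta)
\]
is irreducible of degree $m$, and takes the value $-1$ on $\F_{p}\smallsetminus\{0\}$.
Therefore
\[
f(\chi_{\theta})=m+\langle s_{G},\chi_{\theta}\rangle=m+\frac{i_{0}-1}{m}\equiv e\pmod{m}.
\]

Let $g$ generate $\mu_{m^{2}}$, and put $K:=\Q(\theta)$.
The simple factor of $\Q[G]$ attached to $\chi_{\theta}$ is the cyclic algebra defined by $K(\zeta_{p})/K$, the automorphism induced by $g$, and the element $\theta(g^{m})\in K^{\times}$.
If $\theta$ is faithful, the completions of $K$ above $p$ equal $\Q_{p}$.
There $\theta(g^{m})$ has order $m$ modulo norms from $\Q_{p}(\zeta_{p})$, since norms of units are congruent to $1$ modulo $p$.
This gives $\chi_{1}$.
If $\theta$ has order $2$, then $K=\Q$ and $\theta(g^{m})=-1$ is not a norm from $\C$ to $\R$.
This gives $\chi_{2}$.

If $\theta=1$, then $\chi_{\theta}+1$ is the permutation character on $\F_{p}$.
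As $g$ acts by a cycle of even length $m$, the determinant is non-trivial.
It is trivial on $\F_{p}$, so its conductor is $1$.
This gives $\chi_{3}$.
\end{proof}

\subsection{Powers of the quaternion group in characteristic $2$}

Let $Q_{8}$ be the quaternion group of order $8$, and $\varphi$ its irreducible character of degree $2$.
For $n=1$, the next example is the classical one coming from the supersingular elliptic curve (cf.\ \cite{Ser60}).

\begin{prop}\label{prop:ex-two}
For every $n\geq1$, there is a Serre pair of dimension $n$ and characteristic $2$ with $G=Q_{8}^{n}$, for which $f(\varphi^{\boxtimes n})$ is odd.
\end{prop}

The character $\varphi^{\boxtimes n}$ is irreducible with trivial determinant.
It is symplectic for odd $n$ and orthogonal for even $n$.

\begin{proof}
The group $Q_{8}$ acts on the elliptic curve $y^{2}+y=v^{3}$, and the origin is the only fixed point of each $\sigma\neq1$.
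Its multiplicity is $\deg(1-\sigma)=2-\varphi(\sigma)$.
Completing at the origin, we get a $Q_{8}$-extension $L_{1}$ of $K=k((t))$ with upper breaks $1$ and $3/2$.
Let $L_{j}/K$ be its base change under $t\mapsto t^{3^{j-1}}$.
This base change is tame, so $L_{j}/K$ is a $Q_{8}$-extension with upper breaks $3^{j-1}$ and $3^{j}/2$.

Let $L$ be the compositum of $L_{1},\ldots,L_{n}$, so that $\Gamma:=\Gal(L/K)\subset Q_{8}^{n}$.
The upper ramification group of index $3^{j-1}$ maps onto the $j$-th factor, and trivially to the earlier factors.
By descending induction on $j$, it is the product of the factors $j,\ldots,n$.
Hence $\Gamma=Q_{8}^{n}$, and the kernel of the first projection is a ramification subgroup.
By \cite[Chapter IV, Proposition 3 and its Corollary]{Ser79}, an element $(\sigma_{1},\ldots,\sigma_{n})$ with $\sigma_{1}\neq1$ has multiplicity $2-\varphi(\sigma_{1})$ on the valuation ring of $L$.

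Identify each $k[[x_{j}]]$ with this valuation ring, and let $G=Q_{8}^{n}$ act on it after exchanging the factors $1$ and $j$.
Put $\chi:=(2-\varphi)^{\boxtimes n}$.
It vanishes unless all the $\sigma_{j}$ are non-trivial, and in that case $i(\sigma)=\chi(\sigma)$ by \eqref{eq:prod}.
So \eqref{eq:f} gives
\[
f(\chi)=-\langle\chi,\chi\rangle=-5^{n}.
\]
Since $\chi-\varphi^{\boxtimes n}$ is twice a virtual character, $f(\varphi^{\boxtimes n})$ is odd.
\end{proof}

\section{Application to fields of rationality}

\begin{thm}\label{thm:rational}
We have $N(n,p)=w_{p}$ for odd $n$, and $N(n,p)=w_{p}/2$ for even $n$.
\end{thm}

\begin{proof}
Let $(A,G)$ be a Serre pair of dimension $n$ and characteristic $p$.
By (R1) and (R3), we have
\[
2\overline{R}(G)\subset R_{\R}(G),\qquad w_{p}\overline{R}(G)\subset R_{\Q_{p}}(G).
\]
As $w_{p}$ is even, $w_{p}a_{G}$ is rational over $\R$ and over $\Q_{p}$.
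By \eqref{eq:ell} and (R2), it is rational over $\Q$.

If $n$ is even, Theorem \ref{thm:parity} (1) allows us to write $a_{G}=\alpha+2\beta$ with $\alpha\in R_{\Q}(G)$ and $\beta\in\overline{R}(G)$.
Then $a_{G}$ is rational over $\R$, and $(w_{p}/2)a_{G}$ is rational over $\Q_{p}$.
Again by \eqref{eq:ell} and (R2), $(w_{p}/2)a_{G}$ is rational over $\Q$.

Conversely, suppose that $Na_{G}$ is always rational over $\Q$.
For odd $p$, the character $\chi_{1}$ of Proposition \ref{prop:ex-odd} shows that $p-1$ divides $N$ if $n$ is odd, and divides $2N$ if $n$ is even.
For $p=2$ and odd $n$, Proposition \ref{prop:ex-two} shows that $N$ is even.
For $p=2$ and even $n$, no lower bound is needed.
\end{proof}

\begin{cor}\label{cor:rational}
Fix $n$ and $p$, and consider all Serre pairs of dimension $n$ and characteristic $p$.
\begin{enumerate}
\item
The characters $a_{G}$ are all rational over $\R$ if and only if $n$ is even.
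\item
They are all rational over $\Q$ if and only if $n$ is even and $p\leq3$.
\end{enumerate}
\end{cor}

\begin{proof}
Rationality over $\R$ for even $n$ was obtained in the preceding proof.
For odd $n$, Propositions \ref{prop:ex-odd} and \ref{prop:ex-two} provide a symplectic irreducible character of odd conductor.
This proves (1).
Assertion (2) lists the cases in which $N(n,p)=1$.
\end{proof}

For $2$-groups, the result can be expressed by counting fixed points.

\begin{cor}
Let $(A,G)$ be a Serre pair of even dimension and characteristic $2$, where $G$ is a $2$-group.
Then there are finite $G$-sets $\Omega_{+}$ and $\Omega_{-}$ such that
\[
i(\sigma)=|\Omega_{+}^{\sigma}|-|\Omega_{-}^{\sigma}|\qquad\text{for all $\sigma\neq1$.}
\]
If $G=Q_{8}$, with generators $\sigma$ and $\tau$, then
\[
i(\sigma)+i(\tau)+i(\sigma\tau)+i(\sigma^{2})\equiv0\pmod4.
\]
\end{cor}

\begin{proof}
By the theorem of Ritter \cite{Rit72} and Segal \cite{Seg72}, the group $R_{\Q}(G)$ is generated by permutation characters when $G$ has prime power order.
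We apply this to $-a_{G}$.
The sum in the second assertion equals $2f(\varphi)$ by \eqref{eq:f}, and $f(\varphi)$ is even.
\end{proof}

\begin{rem}\label{rem:mixed}
Let $A$ have mixed characteristic, and assume that $a_{G}$ is a character.
If $p$ is odd, Section \ref{subsec:odd} proves Theorem \ref{thm:parity} for $(A,G)$, and the upper bounds in the proof of Theorem \ref{thm:rational} follow.
For instance, by Theorem \ref{thm:existence}, the Artin representation of every two-dimensional Serre pair of residue characteristic $3$ is rational over $\Q$.

If $p=2$, we do not know whether Theorem \ref{thm:parity} holds for $n\geq2$.
Proposition \ref{prop:H} (2) does not carry over: the involution of $\Z_{2}[\sqrt2]$ has multiplicity $3$, whereas an involution has even trace on a symplectic space.
\end{rem}

\appendix
\section{Some facts on Schur indices}

\subsection{Standard results}

Let $G$ be a finite group and $\chi$ an irreducible character of $G$.

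\begin{itemize}
\item[(R1)]
A virtual character with values in $F$ lies in $R_{F}(G)$ if and only if each $\chi$ occurs in it with multiplicity divisible by $m_{F}(\chi)$.
A character lying in $R_{F}(G)$ is afforded by a representation over $F$ (\cite[\S\S12.1--12.2]{Ser77}).
\item[(R2)]
An element of $\overline{R}(G)$ lies in $R_{\Q}(G)$ if it lies in $R_{\R}(G)$ and in $R_{\Q_{\ell}}(G)$ for all primes $\ell$.
Indeed, the index of a central simple algebra over a number field is the least common multiple of its local indices.
\item[(R3)]
We have $m_{\R}(\chi)=2$ if $\chi$ is symplectic, and $m_{\R}(\chi)=1$ otherwise (\cite[\S13.2]{Ser77}).
For every prime $\ell$, the index $m_{\Q_{\ell}}(\chi)$ divides $w_{\ell}$ (\cite[Chapters 4 and 5]{Yam74}).
\item[(R4)]
An element of $\overline{R}(G)$ which vanishes on all elements of order divisible by $\ell$ lies in $R_{\Q_{\ell}}(G)$ (\cite[\S16.2]{Ser77}).
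\item[(R5)]
Let $F=\Q$ or $\R$.
Some odd multiple of the trivial character is a sum of terms $\Ind_{H}^{G}\theta_{H}$, where $\theta_{H}\in R_{F}(H)$ and $H=C\rtimes Q$, with $C$ cyclic of odd order and $Q$ a $2$-group.
For $F=\R$, one can require each element of $Q$ to act on $C$ trivially or by inversion (\cite[\S12.6]{Ser77}).
\item[(R6)]
If $G$ is a $2$-group, then $m_{\Q}(\chi)=m_{\R}(\chi)$ (\cite{Roq58}).
\end{itemize}

\subsection{Detecting $\mcE(G)$ on subgroups}

\begin{lem}\label{lem:E}
Let $\alpha\in\overline{R}(G)$.
\begin{enumerate}
\item
We have $\alpha\in\mcE(G)$ if and only if $\langle\alpha,\chi\rangle$ is even for every irreducible $\chi$ with $m_{\Q}(\chi)$ even.
\item
If $\alpha|_{H}\in\mcE(H)$ for every subgroup $H=C\rtimes Q$, with $C$ cyclic of odd order and $Q$ a $2$-group, then $\alpha\in\mcE(G)$.
\item
Let $H$ be a subgroup such that $\Ind_{H}^{G}1$ takes odd values on the support of $\alpha$.
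If $\alpha|_{H}\in\mcE(H)$, then $\alpha\in\mcE(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
The sums over the Galois orbits of irreducible characters form a basis of $\overline{R}(G)$.
By (R1), their multiples by the Schur indices form a basis of $R_{\Q}(G)$.
This proves (1).

The groups $\mcE(-)$ are stable under induction and under multiplication by $R_{\Q}(-)$.
Moreover $2\alpha\in\mcE(G)$, so it is enough to find an odd multiple of $\alpha$ in $\mcE(G)$.
For (2), we multiply the relation (R5) for $F=\Q$ by $\alpha$ and use the projection formula.

For (3), put $\pi:=\Ind_{H}^{G}1$, and let $v$ run over its values on the support of $\alpha$.
Write $\prod_{v}(v-T)=c-T\,h(T)$ with $h\in\Z[T]$.
The integer $c$ is odd, and $\alpha\prod_{v}(v-\pi)=0$.
Therefore
\[
c\,\alpha=\pi\,h(\pi)\,\alpha=\Ind_{H}^{G}\bigl(h(\pi)|_{H}\cdot\alpha|_{H}\bigr)\in\mcE(G).\qedhere
\]
\end{proof}

\end{document}
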